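# Information inequalities for disjoint boxes and chordal graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

Kaced, Romashchenko and Vereshchagin proved that $H(A|X)+H(A|Y)\le H(A)$ when the values of $A$ span pairwise disjoint rectangles. Equivalently, conditioning on $A$ does not increase $I(X;Y)$. We determine, for any number of variables, all linear entropic measures of dependence with this monotonicity property. They form a polyhedral cone with exactly one extreme ray for each non-complete chordal graph. The original theorem corresponds to two isolated vertices.

It follows that Han's inequality extends to partitions into boxes, while the Csiszár–Narayan inequality for interactive communication does not. We also extend the two-variable theorem from rectangles to arbitrary sets. This squares the biclique cover bound of the original paper and shows that it never exceeds the fooling set bound.

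## 1. Known results and new results

All random variables take finitely many values, and logarithms are binary. Let $N=\{1,\dots,k\}$ with $k\ge2$, and write $X_S=(X_i)_{i\in S}$. Each value $a$ of $A$ spans the box
$$R(a)=\prod_{i\in N}\{x_i:\Pr[A=a,X_i=x_i]>0\}.$$
Call $(A,X_1,\dots,X_k)$ a **box system** if these boxes are pairwise disjoint. In that case $A$ is a function of $X_N$. The transcript of a deterministic protocol with inputs $X_1,\dots,X_k$ is an example.

### Previous results

The main theorem of Kaced, Romashchenko and Vereshchagin [1] says that every box system $(A,X,Y)$ satisfies
$$H(A|X)+H(A|Y)\le H(A),\qquad\text{equivalently}\qquad I(X;Y|A)\le I(X;Y).\tag{1}$$

Romashchenko and Zimand [2, 3] gave versions for Kolmogorov complexity, for several parties, and for boxes covering each point at most $\rho$ times. In Shannon form their inequality is
$$H(A)\le\sum_{i\in N} I(A;X_i)+\log\rho.\tag{2}$$
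See also Sason [4] for $k=2$. For $\rho=1$, inequality (2) also follows from Körner's subadditivity of graph entropy [5].

More is known when $A$ is a protocol transcript. A *fractional partition* is a family of weights $w_S\ge0$, indexed by $\emptyset\ne S\subsetneq N$, with $\sum_{S\ni i}w_S=1$ for all $i$. Csiszár and Narayan [6, Lemma B.1] proved that transcripts satisfy
$$H(A)\le\sum_S w_S\,I(A;X_S)\tag{3}$$
for every fractional partition. They write it in the equivalent form $H(A)\ge\sum_B\lambda_BH(A|X_{N\setminus B})$, where $\lambda_{N\setminus S}=w_S/(\sum_T w_T-1)$.

### The chordal inequalities

A graph is *chordal* if it has no induced cycle of length at least 4. Equivalently [7], its vertices can be ordered so that, for every $v$, the set $P_v$ of earlier neighbours of $v$ is a clique. Fix such an order for each chordal graph $G$ on $N$, and put
$$D_G(X)=\sum_{v\in N}H(X_v|X_{P_v})-H(X_N).$$
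This does not depend on the order, by (5) below. Define $D_G(X|A)$ by conditioning every term on $A$.

**Theorem 1.** Let $G$ be a chordal graph on $N$, and let $A,X_1,\dots,X_k$ be arbitrary. Suppose each point lies in at most $\rho$ of the sets
$$J(a)=\{x:\Pr[A=a,X_T=x_T]>0\text{ for all cliques }T\text{ of }G\}\subseteq R(a).$$
Then
$$H(A)\le\sum_{v\in N}I(A;X_v|X_{P_v})+\log\rho.$$
In particular, every box system satisfies $D_G(X|A)\le D_G(X)$.

Edgeless graphs give (1) and (2). The path $X-B-Y$ gives the inequality $H(A|B,X)+H(A|B,Y)\le H(A|B)$ of [1]. The path on four vertices gives a new inequality for box systems:
$$H(A|X_1,X_2)+H(A|X_2,X_3)+H(A|X_3,X_4)\le H(A|X_2)+H(A|X_3).$$

### The main result: the list is complete

A **linear dependence measure** is a linear form $D(X)=\sum_{S\neq\emptyset}c_SH(X_S)$ that vanishes whenever the $X_i$ are independent. Equivalently, its coefficients are *balanced*: $\sum_{S\ni i}c_S=0$ for every $i$.

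**Theorem 2.** A linear dependence measure $D$ satisfies $D(X|A)\le D(X)$ for all box systems if and only if it is a nonnegative combination of the forms $D_G$, where $G$ ranges over the non-complete chordal graphs on $N$. None of these forms is a nonnegative combination of the others.

Grouping variables in (2) and conditioning on one group gives only those graphs whose maximal cliques all have the same pairwise intersection. There are at most $(k+1)^k$ of these. In contrast, there are at least $2^{\lfloor k^2/4\rfloor}$ chordal graphs, since a clique joined arbitrarily to an independent set is chordal. By Theorem 2, none of the additional inequalities is a nonnegative combination of the earlier ones.

Theorem 1 has a short proof, which extends the argument of [1]. The main work is the converse, which rests on the following construction.

**Theorem 3.** Let $f:2^N\to\mathbb R$ satisfy $f(\emptyset)=0$ and
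$$\sum_{v\in N}\bigl(f(P_v\cup\{v\})-f(P_v)\bigr)\ge f(N)\quad\text{for every chordal }G.\tag{4}$$
Then there are a box system and real numbers $t_1,\dots,t_k$ such that
$$\Bigl|I(A;X_S)-f(S)-\sum_{i\in S}t_i\Bigr|\le2^{k+2}\quad\text{for all }S\subseteq N.$$

The error bound does not depend on $f$. The terms $t_i$ cancel in balanced inequalities. We do not classify inequalities with unbalanced coefficients.

Section 5 uses Theorem 2 to determine exactly which instances of (3) hold for box systems. One instance with ten parties fails.

### Two variables: beyond rectangles

Let $\Gamma\subseteq\mathcal X\times\mathcal Y$. Two points $(x,y),(x',y')\in\Gamma$ are *compatible* if $(x,y')$ and $(x',y)$ both belong to $\Gamma$. A *fooling set* is a subset of $\Gamma$ with no two distinct compatible points. Let $\operatorname{fool}(\Gamma)$ be the largest size of a fooling set. A nonempty rectangle has $\operatorname{fool}(\Gamma)=1$.

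**Theorem 4.** Let $A,X,Y$ be arbitrary. Suppose $(X,Y)\in\Gamma_A$ almost surely, where the sets $\Gamma_a\subseteq\mathcal X\times\mathcal Y$ cover each point at most $\rho$ times. Then
$$H(A|X)+H(A|Y)\le H(A)+\log\rho+\mathbb E\log\operatorname{fool}(\Gamma_A).$$

For rectangles this is (2) with $k=2$. Section 6 applies it to a question about biclique covers raised in [1].

## 2. Notation and proof of Theorem 1

A *complex* is a family of subsets of $N$ that contains all singletons and is closed under taking subsets. The *clique complex* $K(G)$ consists of the cliques of $G$. A complex is *chordal* if it equals $K(G)$ for a chordal graph $G$.

For $f:2^N\to\mathbb R$ with $f(\emptyset)=0$, define its Möbius coefficients by $f(S)=\sum_{T\subseteq S}\hat f(T)$. For a complex $\Delta$, put $f[\Delta]=\sum_{T\in\Delta}\hat f(T)$.

In a chordal graph, the cliques with last vertex $v$ are exactly the sets $T\cup\{v\}$ with $T\subseteq P_v$. Hence
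$$f[K(G)]=\sum_{v\in N}\bigl(f(P_v\cup\{v\})-f(P_v)\bigr).\tag{5}$$

**Proof of Theorem 1.** We combine the resampling method of Zhang and Yeung [8], used in [1], with the classical gluing of marginals along a chordal graph [9]. Such gluing was used for entropy arguments in [10].

Given $A=a$, generate $X'_v$ for $v\in N$ in the chosen order. Draw $X'_v$ from the law of $X_v$ conditioned on $A=a$ and on $X_{P_v}$ taking the already generated value $X'_{P_v}$.

Each $P_v$ is a clique of earlier vertices. By induction, these conditional laws are defined, and $(A,X'_T)$ has the same law as $(A,X_T)$ for every clique $T$. Therefore $X'\in J(A)$ almost surely, and $H(A|X')\le\log\rho$. The chain rule gives
$$H(X'|A)=\sum_vH(X_v|A,X_{P_v}),\qquad H(X')\le\sum_vH(X_v|X_{P_v}).$$
Substituting into $H(A)=H(X')-H(X'|A)+H(A|X')$ proves the inequality.

For a box system we may take $\rho=1$, and $H(A)=I(A;X_N)$. This gives the last assertion. ∎

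## 3. Relations that suppress all non-chordal complexes

Let $\mathcal T=\{T\subseteq N:|T|\ge2\}$. In Sections 3 and 4, products indexed by $T$ range only over $T\in\mathcal T$, unless stated otherwise.

For finite sets $B_i$, write $B_S=\prod_{i\in S}B_i$. For $E\subseteq B_N$, let $E_S$ be its projection to $B_S$. A nonempty set $E$ is a **pattern** if

- $E_{\{i\}}=B_i$ for all $i$, and
- the uniform distribution on $E$ projects to the uniform distribution on $E_S$, for all $S$.

Put $d(S)=|E_S|/|B_S|$. By Möbius inversion there are unique positive numbers $\delta_T$, $T\in\mathcal T$, with $d(S)=\prod_{T\subseteq S}\delta_T$ for all $S$. For a complex $\Delta$ and a uniformly random $b\in B_N$, define
$$\theta(\Delta)=\frac{\Pr[b_T\in E_T\text{ for all }T\in\Delta]}{\prod_{T\in\Delta}\delta_T}.$$

**Lemma 5.** For every pattern and every chordal complex $\Delta$, we have $\theta(\Delta)=1$.

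*Proof.* Choose the coordinates of $b$ in the order attached to the graph. Each element of $E_{P_v}$ has exactly $|E_{P_v\cup\{v\}}|/|E_{P_v}|$ extensions to $E_{P_v\cup\{v\}}$. So the numerator equals $\prod_v d(P_v\cup\{v\})/d(P_v)$. By (5), applied to $\log d$, this equals the denominator. ∎

**Lemma 6.** For every $\eta>0$ there is a pattern with $\delta_T\le\eta$ for all $T\in\mathcal T$ and $\theta(\Delta)\le\eta$ for all non-chordal complexes $\Delta$.

*Proof.* We use two operations.

- The product of two patterns, on the alphabets $B_i\times B'_i$, is a pattern. The numbers $\delta_T$ and $\theta(\Delta)$ multiply.
- A pattern on $V\subseteq N$ extends to $N$ by using one-letter alphabets outside $V$. Then $\delta_T=1$ for $T\not\subseteq V$, and $\theta(\Delta)$ equals the value of $\theta$ on the restriction $\{T\in\Delta:T\subseteq V\}$.

Assign a *level* to each non-chordal complex. If it is not a clique complex, its level is 3. If it is $K(G)$, its level is the smallest length $\ell\ge4$ of an induced cycle in $G$.

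For $3\le\ell\le k$ we construct a pattern $F_\ell$ with
$$\theta(\Delta)<1\text{ if }\Delta\text{ has level }\ell,\qquad\theta(\Delta)=1\text{ if }\Delta\text{ has level greater than }\ell.\tag{6}$$

*Step 1: level 3.* For $V\subseteq N$ with $|V|\ge3$, choose distinct $i_1,i_2,i_3\in V$, and let $W$ be the rest of $V$. Take $B_{i_j}=\mathbb Z_3$, and $B_w=\mathbb Z_3^3$ for $w\in W$. Let $E$ consist of the tuples for which the three elements
$$z_j=b_{i_j}+\sum_{w\in W}b_{w,j}\qquad(j=1,2,3)$$
are distinct.

If $S\subseteq V$ misses an element of $W$, then $E_S=B_S$. If $S\supseteq W$, then $E_S$ is defined by distinctness of those $z_j$ with $i_j\in S$. In both cases all elements of $E_S$ have equally many extensions to $E$. Thus $E$ is a pattern, with
$$\delta_{V\setminus\{i_j\}}=\frac23\quad(j=1,2,3),\qquad\delta_V=\frac{2/9}{(2/3)^3}=\frac34,$$
and all other $\delta_T$ equal to 1.

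For uniform $b$, any two of the events $z_1\ne z_2$, $z_1\ne z_3$, $z_2\ne z_3$ are independent. Hence $\theta(\Delta)=3/4$ if $\Delta$ contains all three sets $V\setminus\{i_j\}$ but not $V$. In every other case $\theta(\Delta)=1$.

The first case cannot occur for a clique complex, because every pair in $V$ lies in some $V\setminus\{i_j\}$. If $\Delta$ is not a clique complex, it has an inclusion-minimal non-member $V$ of size at least 3, and the first case occurs for this $V$. So the product $F_3$ of these patterns over all $V$ satisfies (6).

*Step 2: level $\ell\ge4$.* Let $|V|=\ell$, and let $\{u,v\}$ be a pair in $V$. Give every coordinate in $V$ the alphabet $\{1,\dots,\ell\}$. Let $E$ consist of the tuples in which all coordinates outside $\{u,v\}$ have a common value, and this value, $b_u$ and $b_v$ are distinct. This set is a single orbit under permutations of the alphabet, so it is a pattern.

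Suppose the restriction of $\Delta$ to $V$ is the clique complex of an $\ell$-cycle. Counting assignments around the cycle expresses $\theta(\Delta)$ as the trace of a product of stochastic matrices, one for each edge. An edge disjoint from $\{u,v\}$ contributes the identity matrix. An edge meeting $\{u,v\}$ contributes the matrix $Q$ with zero diagonal and all other entries $1/(\ell-1)$.

The eigenvalues of $Q$ are $1$ and $-1/(\ell-1)$, the latter with multiplicity $\ell-1$. Therefore
$$\theta(\Delta)=\begin{cases}\operatorname{tr}Q^3=1-(\ell-1)^{-2}&\text{if }uv\text{ is an edge of the cycle},\\ \operatorname{tr}Q^4=1+(\ell-1)^{-3}&\text{otherwise.}\end{cases}$$
For the product of these patterns over all pairs in $V$, we obtain
$$\theta(\Delta)\le\exp\Bigl(-\frac{\ell}{(\ell-1)^2}+\frac{\ell(\ell-3)}{2(\ell-1)^3}\Bigr)<1.$$

Let $F_\ell$ be the product over all $V$ of size $\ell$ and all pairs in $V$. If $K(G)$ has level greater than $\ell$, then every induced subgraph on $\ell$ vertices is chordal, and Lemma 5 gives $\theta=1$. If its level is $\ell$, then every such subgraph is chordal or an $\ell$-cycle, and at least one is an $\ell$-cycle. This proves (6).

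*Step 3: combining the levels.* Consider $F_3^{n_3}\times\dots\times F_k^{n_k}$. For a complex of level $\ell$, only the factors $F_j$ with $j\ge\ell$ affect $\theta$, and $F_\ell$ contributes a factor below 1. Choose $n_k,n_{k-1},\dots,n_3$ sufficiently large, in that order. Then $\theta\le\eta$ on all non-chordal complexes. For $k=2$ there are no such complexes, and we take the one-point pattern.

*Step 4: making every $\delta_T$ small.* For $T\in\mathcal T$, consider the pattern $\{b\in\mathbb Z_m^T:\sum_ib_i=0\}$. It has $\delta_T=1/m$, all other $\delta$'s equal to 1, and $\theta\equiv1$. Multiply by these patterns for all $T\in\mathcal T$, with $m$ large. ∎

## 4. Proofs of Theorems 3 and 2

We use Kahn's fractional form of the Frankl–Rödl–Pippenger theorem.

**Matching theorem [11].** For every $r$ and $\varepsilon>0$ there is $\sigma>0$ with the following property. Let a finite hypergraph have edges of size at most $r$ and edge weights $\tau(e)\ge0$. Suppose $\sum_{e\ni u}\tau(e)\le1$ for every vertex $u$, and $\sum_{e\ni u,v}\tau(e)\le\sigma$ for all distinct vertices $u,v$. Then the hypergraph has at least $(1-\varepsilon)\sum_e\tau(e)$ pairwise disjoint edges.

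To prove Theorem 3, we construct a random box whose projections encode $f$. We then use the matching theorem to select many disjoint samples of it.

### 4.1. Parameters

Subtracting $\sum_{i\in S}f(\{i\})$ from $f(S)$ preserves (4) and only changes the numbers $t_i$. So assume $f(\{i\})=0$ for all $i$. By (5), the hypothesis says that $f[\Delta]\ge f(N)$ for every chordal complex $\Delta$.

Choose $\eta>0$ so that $\eta\le2^{-\hat f(T)}$ for all $T\in\mathcal T$, and $\eta\,2^{-f[\Delta]}\le2^{-f(N)}$ for all complexes $\Delta$. Take the pattern $E$ from Lemma 6. Together with Lemma 5, this gives
$$\theta(\Delta)\,2^{-f[\Delta]}\le2^{-f(N)}\quad\text{for every complex }\Delta.$$

For $T\in\mathcal T$ and $S\subseteq N$, put
$$q_T=\bigl\lceil2^{-\hat f(T)}/\delta_T\bigr\rceil,\qquad\kappa(S)=\prod_{T\subseteq S}\delta_Tq_T.$$
Since $2^{-\hat f(T)}\le\delta_Tq_T\le2\cdot2^{-\hat f(T)}$, we have
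$$f(S)-2^k\le-\log\kappa(S)\le f(S).\tag{7}$$
There are at most $2^{2^k}$ complexes. Hence, with $C=2^{2^{k+1}}$,
$$\sum_\Delta\theta(\Delta)\prod_{T\in\Delta}\delta_Tq_T\le C\,2^{-f(N)}\le C\kappa(N).\tag{8}$$

Finally, put $q_{\{i\}}=M$ for all $i$. The integer $M$ will tend to infinity while all the other parameters stay fixed.

### 4.2. A random box

Choose independent uniform permutations $\pi_i$ of the sets $B_i$. Let $E^\pi$ be the image of $E$ under them.

Given $\pi$, choose independent vectors
$$s(T,b)=(s_i(T,b))_{i\in T}\in\mathbb Z_{q_T}^T,$$
one for each nonempty $T\subseteq N$ and each $b\in B_T$, as follows.

- If $|T|\ge2$ and $b\in E^\pi_T$, the vector is uniform among the vectors with sum zero.
- Otherwise it is uniform among all vectors.

As in additive secret sharing, every proper subset of the coordinates of $s(T,b)$ is uniformly distributed in both cases.

For $i\in N$ and $u\in B_i$, let $\operatorname{tab}_i(u)$ be the following table. Its positions are the pairs $(T,b')$ with $i\in T\subseteq N$ and $b'\in B_{T\setminus\{i\}}$, including one position for $T=\{i\}$. Its entry at $(T,b')$ is $s_i(T,(u,b'))$.

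Let $\Lambda_i$ be the set of all tables of this shape, and let $\mathcal X_i=B_i\times\Lambda_i$. We call the first component of an element of $\mathcal X_i$ its *key*. Write $\Lambda_S$ and $\mathcal X_S$ for the products over $i\in S$. Define the random box
$$R=\prod_{i\in N}\{(u,\operatorname{tab}_i(u)):u\in B_i\}\subseteq\mathcal X_N.$$
Let $U\subseteq R$ consist of the points whose tuple of keys lies in $E^\pi$. Up to renaming letters, $U$ is the pattern $E$. In particular, $|U_S|=|E_S|$, and $R$ is the product of the one-coordinate projections of $U$.

Let $y\in\mathcal X_S$ have keys $b\in B_S$, and let $T\in\mathcal T$ be contained in $S$. For each $i\in T$, take the entry of the table of $y_i$ at position $(T,b_{T\setminus\{i\}})$. Say that $y$ *passes test $T$* if these entries sum to zero.

Let $Y_S\subseteq\mathcal X_S$ be the set of points passing all tests $T\subseteq S$. This set is not random, and it always contains $U_S$. Different tests use different entries, so
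$$|Y_S|=|B_S|\,|\Lambda_S|\Big/\prod_{T\subseteq S}q_T.$$

The event $y\in R_S$ prescribes some coordinates of the vectors $s(T,c)$. It prescribes all coordinates of $s(T,c)$ exactly when $T\subseteq S$ and $c=b_T$. Consequently,
$$\Pr[y\in R_S\mid\pi]=\frac1{|\Lambda_S|}\prod_{T\subseteq S:\ b_T\in E_T^\pi}q_T\,\mathbf 1[y\text{ passes test }T].\tag{9}$$

Put
$$p_S=\frac{\kappa(S)}{|\Lambda_S|}=\frac{|E_S|}{|Y_S|}.$$
As a function of $M$, this is a positive constant times $M^{-|S|}$. We need three estimates.

**(a)** For every $y\in Y_S$, we have $\Pr[y\in U_S]=p_S$.

Indeed, $b\in E^\pi_S$ has probability $d(S)$. When this happens, (9) equals $|\Lambda_S|^{-1}\prod_{T\subseteq S}q_T$.

**(b)** For every $y\in\mathcal X_N$, we have $\Pr[y\in R]\le Cp_N$.

Indeed, the family $\{T\subseteq N:b_T\in E_T^\pi\}$ is a complex. Since $\pi^{-1}b$ is uniform in $B_N$, this complex equals a given $\Delta$ with probability at most $\theta(\Delta)\prod_{T\in\Delta}\delta_T$. Now average (9) over $\pi$ and use (8).

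**(c)** For distinct $y,y'\in\mathcal X_N$, we have $\Pr[y,y'\in R]\le M^{-k-1}=o(p_N)$.

Indeed, if $y$ and $y'$ have the same tuple of keys, the probability is zero. Otherwise the event prescribes at least $k+1$ of the independent uniform variables $s(\{i\},u)\in\mathbb Z_M$.

### 4.3. Selecting disjoint boxes

We need the selected boxes to be disjoint and their sets $U_S$ to be spread evenly over $Y_S$. Auxiliary vertices will enforce the second requirement.

For $\emptyset\ne S\subsetneq N$, put $L_S=\lceil p_S/p_N\rceil$. Then $L_S\to\infty$, and $L_S\le2p_S/p_N$ for large $M$. Also put $L_N=1$.

The vertices of our hypergraph are the points of $\mathcal X_N$ and the triples $(S,y,j)$ with $\emptyset\ne S\subsetneq N$, $y\in Y_S$ and $1\le j\le L_S$. For each such pair $(S,y)$, choose $j_{S,y}$ uniformly in $\{1,\dots,L_S\}$, independently of everything else. Form the random edge
$$\mathbf e=R\cup\{(S,y,j_{S,y}):\emptyset\ne S\subsetneq N,\ y\in U_S\}.$$
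Its size is $|B_N|+\sum_{\emptyset\ne S\subsetneq N}|E_S|$, which does not depend on $M$.

By (a) and (b), each vertex belongs to $\mathbf e$ with probability at most $Cp_N$.

Each pair of distinct vertices belongs to $\mathbf e$ with probability $o(p_N)$, uniformly over pairs. For two points this is (c). Two triples with the same $(S,y)$ never occur together. In every other case, one vertex is a triple $(S,y,j)$, and the occurrence of the other vertex is independent of $j_{S,y}$. The probability is then at most $Cp_N/L_S$.

Give each possible edge $e$ the weight $\tau(e)=\Pr[\mathbf e=e]/(Cp_N)$. For large $M$, the matching theorem with $\varepsilon=1/2$ supplies
$$m\ge\frac1{2Cp_N}$$
pairwise disjoint edges. For the $a$-th edge, fix an outcome of the random construction that produces it. Let $R(a)$ and $U(a)$ be the corresponding sets.

### 4.4. Computing the entropies

Let $A$ be uniform in $\{1,\dots,m\}$. Given $A=a$, let $X$ be uniform in $U(a)$. The value $a$ spans the box $R(a)$, and these boxes are disjoint. So we have a box system. Since $E$ is a pattern,
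$$H(X_S|A)=\log|E_S|.$$

The variable $X_S$ takes values in $Y_S$. Since the selected edges are disjoint, each $y\in Y_S$ belongs to at most $L_S$ of the sets $U(a)_S$. Thus
$$\Pr[X_S=y]\le\frac{L_S}{m|E_S|}\le\frac{4Cp_S}{|E_S|}=\frac{4C}{|Y_S|}.$$
It follows that $\log|Y_S|-\log(4C)\le H(X_S)\le\log|Y_S|$. Therefore
$$-\log p_S-\log(4C)\le I(A;X_S)\le-\log p_S.$$

Set $t_i=\log|\Lambda_i|$, so that $-\log p_S=\sum_{i\in S}t_i-\log\kappa(S)$. By (7), the error in Theorem 3 is at most $2^k+2+2^{k+1}\le2^{k+2}$. This proves Theorem 3. ∎

### 4.5. Proof of Theorem 2

Sufficiency follows from Theorem 1.

For necessity, note that $D(X)-D(X|A)=\sum_Sc_SI(A;X_S)$. Suppose this is nonnegative for every box system. Let $f$ satisfy (4), and apply Theorem 3 to $nf$. The terms $t_i$ cancel because $c$ is balanced, so
$$n\sum_Sc_Sf(S)\ge-2^{k+2}\sum_S|c_S|.$$
Letting $n\to\infty$ gives $\sum_Sc_Sf(S)\ge0$.

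By Farkas' lemma, the form $f\mapsto\sum_Sc_Sf(S)$ is a nonnegative combination of the forms
$$f[K(G)]-f(N)=-\sum_{T\notin K(G)}\hat f(T),\tag{10}$$
with $G$ chordal. By (5), these have the same coefficients as the forms $D_G$. The complete graph gives the zero form.

For the last assertion, use the coordinates $-\hat f(T)$. In these coordinates, the forms (10) for non-complete $G$ are distinct $0/1$ vectors, each with coordinate 1 at $T=N$. A nonnegative representation of one by the others would therefore be a convex combination. This is impossible for a vertex of the unit cube. ∎

The encoding of chordal graphs by clique indicators is familiar from the chordal graph polytope of Studený and Cussens [12].

## 5. Fractional partitions

**Corollary 7.** Inequality (3) holds for all box systems if and only if there is a random chordal graph $G$ on $N$ with
$$\Pr[T\text{ is a clique of }G]=\sum_{S\supseteq T}w_S\quad\text{for every nonempty }T\subseteq N.$$

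*Proof.* The form associated with (3) is balanced, and it equals
$$\sum_Sw_Sf(S)-f(N)=-\sum_{T\ne\emptyset}\Bigl(1-\sum_{S\supseteq T}w_S\Bigr)\hat f(T).$$
Apply Theorem 2 and compare coefficients with (10). The coefficient at $T=N$ forces the weights of the graphs to sum to 1. ∎

**Corollary 8.** The Csiszár–Narayan inequality (3) fails for some box system with $k=10$.

*Proof.* Identify $N$ with the edge set of $K_5$. Give weight $1/2$ to each of the five stars $S_u=\{e:u\in e\}$. This is a fractional partition.

Suppose a random graph as in Corollary 7 exists. The expected number of stars that are cliques is $5/2$. So, for some distinct $u,v,z$, the stars $S_u,S_v,S_z$ are all cliques with positive probability. In that event $\{uv,vz,uz\}$ is a clique. But this set lies in no star, so it must be a clique with probability zero. ∎

Any family of disjoint boxes can be completed to a partition by adding single points of probability zero. Thus a linear entropy inequality separates protocol transcripts from partitions into boxes.

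The symmetric cases of (3), which correspond to Han's inequality, do extend.

**Corollary 9.** For every box system and every $1\le r<k$,
$$\binom kr^{-1}\sum_{|S|=r}H(A|X_S)\le\Bigl(1-\frac rk\Bigr)H(A).$$

*Proof.* Let $\varphi_j$ be the average of $I(A;X_S)$ over sets of size $j$. For $0\le j<r$, take a clique on $\{1,\dots,r\}$ and join each remaining vertex exactly to $1,\dots,j$. This graph is chordal. Averaging Theorem 1 over its relabellings gives
$$H(A)\le\varphi_r+(k-r)(\varphi_{j+1}-\varphi_j).$$
Averaging over $j$ gives $H(A)\le(k/r)\varphi_r$, which is the claim. ∎

This gives a hypergraph version of the edge-colouring bound of [1]. Colour the edges of a nonempty $k$-partite $k$-uniform hypergraph, and suppose that:

- for every choice of one vertex in each part, at most one colour touches all the chosen vertices;
- distinct edges sharing at least $r$ vertices have different colours;
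- every $r$ vertices of an edge lie together in at least $L$ edges.

Then at least $L^{k/(k-r)}$ colours are used. To see this, let $X$ be a uniform edge and $A$ its colour. Then $H(A|X_S)\ge\log L$ for $|S|=r$, and Corollary 9 applies. Equality holds for a complete $k$-partite hypergraph with equal parts and all colours distinct.

## 6. Proof of Theorem 4, and biclique covers

**Lemma 10.** Suppose a distribution $p$ on $\Gamma$ has maximum entropy among the distributions on $\Gamma$ with the same two marginals. Then $I_p(X;Y)\le\log\operatorname{fool}(\Gamma)$.

*Proof.* Discard the rows and columns of probability zero. This does not increase $\operatorname{fool}(\Gamma)$. For compatible points $e=(x,y)$ and $e'=(x',y')$, we have
$$p(x,y)p(x',y')=p(x,y')p(x',y).\tag{11}$$
This is trivial if $x=x'$ or $y=y'$. Otherwise, suppose one product is larger. Move a small equal mass from each of its two points to the other two points. This preserves the marginals and increases the entropy, a contradiction.

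Put $\omega(x,y)=p(x,y)/(p(x)p(y))$ and $\mu(e)=p(e)\sqrt{\omega(e)}$. For compatible $e,e'$, equation (11) gives
$$\mu(e)\mu(e')=p(e)p(e')\sqrt{\omega(x,y')\omega(x',y)}\le p(e)p(e')\,\frac{\omega(x,y')+\omega(x',y)}2.$$
Summed over all ordered pairs $e,e'\in\Gamma$, the right side equals 1, since $\sum_{x,y'}p(x)p(y')\omega(x,y')=1$.

The Motzkin–Straus theorem [13] states that nonnegative vertex weights in a graph with independence number $\alpha$ satisfy
$$\Bigl(\sum_e\mu(e)\Bigr)^2\le\alpha\sum_{(e,e'):\ e=e'\text{ or }e\sim e'}\mu(e)\mu(e').$$
Apply it to the compatibility graph, whose independence number is $\operatorname{fool}(\Gamma)$. With Jensen's inequality, this gives
$$\operatorname{fool}(\Gamma)\ge\bigl(\mathbb E_p\sqrt\omega\bigr)^2\ge2^{\mathbb E_p\log\omega}=2^{I_p(X;Y)}.\qquad∎$$

**Proof of Theorem 4.** For each $a$, replace the law of $(X,Y)$ given $A=a$ by the maximum-entropy distribution on $\Gamma_a$ with the same marginals. This preserves $H(A)$, $H(A|X)$ and $H(A|Y)$. For the new distribution, use the identity
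$$H(A|X)+H(A|Y)-H(A)=H(A|X,Y)+I(X;Y|A)-I(X;Y).$$
The first term on the right is at most $\log\rho$. The second is at most $\mathbb E\log\operatorname{fool}(\Gamma_A)$ by Lemma 10. Finally, $I(X;Y)\ge0$. ∎

**Application to biclique covers.** Let $\Gamma$ be the edge set of a bipartite graph, and let $\operatorname{bcc}(\Gamma)$ be its biclique cover number. Following [1], colour the edges so that whenever two compatible edges $(x,y),(x',y')$ have the same colour, the edges $(x,y'),(x',y)$ have that colour too. Let $(X,Y)$ be a random edge with colour $A$, and put
$$\beta=H(A|X)+H(A|Y)-H(A).$$

Corollary 2 of [1] states that $\operatorname{bcc}(\Gamma)\ge2^{\beta/2}$. The authors ask how this method relates to earlier ones, and whether such a technique can surpass fooling sets.

**Corollary 11.** Under these assumptions, $\operatorname{bcc}(\Gamma)\ge\operatorname{fool}(\Gamma)\ge2^\beta$.

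*Proof.* Let $\Gamma_a$ be the colour classes. By the colouring condition, a fooling set of $\Gamma_a$ is a fooling set of $\Gamma$. Theorem 4 with $\rho=1$ gives the second inequality. The first holds because a biclique contains at most one element of a fooling set. ∎

So the bound of [1] can be squared, and even the squared bound never exceeds the fooling set bound.

**Sharpness.** The coefficient of the last term in Theorem 4 cannot be reduced. Take the Kneser example of [1]: let $(X,Y)$ be a uniform pair of disjoint $m$-subsets of $\{1,\dots,n\}$, and let $A=X\cup Y$. The colour classes are disjoint matchings, each with $\operatorname{fool}(\Gamma_a)=\binom{2m}m$. On the other hand,
$$2^\beta=\binom{n-m}m^2\Big/\binom n{2m}\longrightarrow\binom{2m}m\qquad(n\to\infty).$$
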